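# Solitary waves in mass-in-mass lattices: nonperturbative existence and the necessity of antiresonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faver, Goodman and Wright constructed solitary waves in mass-in-mass lattices at antiresonances of sufficiently high order, assuming a nondegenerate FPUT wave. They asked whether antiresonance is necessary. For superquadratic potentials we prove existence without nondegeneracy, at every antiresonance and every supersonic speed, for mass ratios up to $4.603\ldots$. We also treat arbitrarily large mass ratios. We then prove a converse: for light resonators and a class of potentials containing the FPUT, Toda and Lennard-Jones potentials, a solitary wave near an FPUT ground state exists only at antiresonance.

## 1. Introduction

Let $\mu>0$ be the resonator mass, $\kappa>0$ the internal stiffness and $c>0$ the speed. With $\nabla f(x)=f(x+\frac12)-f(x-\frac12)$, traveling waves of the mass-in-mass lattice solve
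$$c^2\rho_1''=\nabla^2V'(\rho_1)+\kappa\nabla\rho_2,\qquad c^2\mu\rho_2''+\kappa(1+\mu)\rho_2+\mu\nabla V'(\rho_1)=0. \tag{1}$$
Throughout, $V\in C^1(-\infty,R)$ with $0<R\le\infty$, $V(0)=0$, and
$$V'(r)=ar+N(r),\qquad a\ge0,\qquad N(r)=o(r)\ \ (r\to0),\qquad W(r)=\int_0^rN .$$
As in [1], a *solitary wave* is a nonzero solution with $\cosh(bx)\rho_i\in H^2(\mathbb R)$ for some $b>0$. Put
$$\lambda=(1+\mu)c^2,\qquad \omega=\sqrt{\kappa(1+\mu)/(c^2\mu)} .$$
*Antiresonance* means $\omega=2\pi n$ for an integer $n\ge1$. The speed is *supersonic* if $\lambda>a$.

Let $\Lambda(x)=(1-|x|)_+$. An *FPUT wave* of speed $c$ is a nonzero, continuous, exponentially decaying solution of $c^2\sigma=\Lambda*V'(\sigma)$. It is *positive definite* if $\hat\sigma\ge0$. Finally, set
$$\mu_*=-\Big(\min_{y>0}\frac{\sin y}{y}\Big)^{-1}=4.603\ldots$$

### Previous results

To my knowledge, the best rigorous results are the following.

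* Kevrekidis, Stefanov and Xu [2] discovered the antiresonance condition. They proved existence for the Hertzian force $V'(r)=r_+^q$, $q>1$, for every $n$ and $\mu\le\mu_*$.
* Faver, Goodman and Wright [1, Theorems 2.2 and 2.3] treat $V\in C^5$, assuming an FPUT wave with invertible linearization. They prove existence for sufficiently large $n$, with $c$ and either $\kappa$ or $\mu$ fixed. They observe numerically that waves exist for all $n$.
* For $V'(r)=r+r^2$ and small non-antiresonant $\mu$, Faver [3] constructs nanopterons. These are sums of an FPUT wave, a small localized correction and a periodic ripple. In [1, §1.5] it is asked whether the ripple can vanish, that is, whether solitary waves are limited to antiresonance.

Such ripples have been computed by formal asymptotics [5]. Nonexistence theorems are known for other models, such as the fifth-order KdV equation [6], but I know of none for (1) in this regime.

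### New results

We use two hypotheses.

**(SQ)** For some $p>2$ we have $0\le pW(r)\le rN(r)$ on $[0,R)$, and $\int_0^RW=\infty$.

**(AM)** $N(r)=\sum_{j\ge2}a_jr^j$ on $(-R,R)$, where the $a_j$ are nonnegative and not all zero.

**Theorem 1 (existence).** *Assume (SQ) and $\omega=2\pi n$. Then (1) has a solitary wave in each of the following cases.*

(a) *$\lambda>a$ and $\mu\le\mu_*$. In this case $\rho_1\ge0$.*

(b) *$\lambda>a$ and $\mu\le\varepsilon n$, where $\varepsilon>0$ depends only on $V$ and $\lambda$.*

(c) *The inequalities in (SQ) also hold for $r<0$, and $\lambda>a\max k$, with $k$ as in (4). The last condition holds for all $\mu$ and $n$ if $c^2\ge a$.*

(d) *$V'$ is bounded on $(-\infty,0]$ and $\lambda\ge C_V(1+\mu/n)$, where $C_V$ depends only on $V$. The last condition holds for all $\mu$ and $n$ if $c^2\ge C_V$.*

**Theorem 2 (necessity).** *Assume (AM). Let $\sigma$ be a positive definite FPUT wave of speed $c_0$, with $c_0^2>a$, and let $0\le\theta<1$. There is $\varepsilon>0$ with the following property. If*
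$$0<\mu<\varepsilon,\qquad 0<\kappa\le\mu^{-\theta},\qquad |c-c_0|<\varepsilon,$$
*and (1) has a solitary wave with $\|\rho_1-\sigma\|_\infty<\varepsilon$, then $\omega\in2\pi\mathbb N$.*

Neither symmetry of $\rho_1$ nor nondegeneracy of $\sigma$ is assumed.

Let $\mathcal G$ be the set of *ground states* of speed $c$. These are the minimizers of the action $S(\sigma)=\int(\frac12\sigma N(\sigma)-W(\sigma))$ among nonnegative FPUT waves of speed $c$, translated to have a maximum at $0$.

**Theorem 3 (exact criterion).** *Assume (SQ) and (AM). Let $c^2>a$ and $0\le\theta<1$. Then $\mathcal G$ is nonempty and compact in $L^\infty$, and its elements are positive definite. For every sufficiently small $\varepsilon>0$ there is $\mu_0>0$ such that, for $0<\mu<\mu_0$ and $0<\kappa\le\mu^{-\theta}$,*
$$\text{(1) has a solitary wave with }\operatorname{dist}_{L^\infty}(\rho_1,\mathcal G)<\varepsilon\iff\omega\in2\pi\mathbb N .$$

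**Corollary 4.** *Assume (AM) with $a,a_2>0$. The near-sonic waves of Friesecke and Pego [4] are positive definite for $c$ close enough to $\sqrt a$. Consequently, the nanopterons built on these waves in [3] have nonzero ripple for all sufficiently small $\mu$ for which they are constructed.*

This answers the question of [1] for these waves.

**Examples.** Up to scaling and $r\mapsto-r$, both hypotheses hold for the five families listed in [1]:

* the cubic and quartic FPUT potentials;
* the Toda potential $e^r-1-r$;
* the Lennard-Jones potential $((1-r)^{-6}-1)^2$;
* the Herrmann–Matthies potentials $(1-r)^{-q}-qr-1$, $q>1$.

Hypothesis (SQ) also holds for Hertzian potentials, with or without precompression.

For all these potentials, (a) removes the restriction to large $n$ when $\mu\le\mu_*$, and (b) covers both limits of [1] at every supersonic speed. Case (c) includes the quartic potential, and it removes the mass restriction of [2] from the existence statement. Case (d) includes the Toda, Lennard-Jones, Herrmann–Matthies and precompressed Hertzian potentials.

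**Scope.** Unlike [1], Theorem 1 asserts no uniqueness, parity or convergence rate. Theorem 2 is local, and it does not cover $\kappa\to\infty$ at fixed $\mu$.

**Methods.** Theorem 1 is variational, in the spirit of Smets and Willem [7], but the functional is strongly indefinite. For Theorem 2 we must show that an exponentially small Fourier coefficient is nonzero. Studying such quantities in the Fourier variable goes back to formal work of Akylas and Yang [8]. We do not compute the coefficient. Instead we use positivity and a Harnack-type inequality, (17) below.

## 2. Reduction to one equation

We write $\hat f(\xi)=\frac1{2\pi}\int fe^{-ix\xi}dx$, so that $\widehat{fg}=\hat f*\hat g$. The *symbol* of a kernel $K$ is $2\pi\hat K$. The symbol of $\Lambda$ is $s(\xi)=4\sin^2(\xi/2)/\xi^2$. Subscripts $\pm$ denote positive and negative parts.

For localized profiles, (1) is equivalent to
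$$c^2(\xi^2-\omega^2)\hat\rho_2=2i\sin(\xi/2)\,\widehat{V'(\rho_1)}, \tag{2}$$
$$\lambda(\xi^2-\omega^2)\hat\rho_1=s(\xi)\big((1+\mu)\xi^2-\omega^2\big)\widehat{V'(\rho_1)}. \tag{3}$$
For the rest of this section and in §3, let $\omega=2\pi n$. As in [1, 2], equation (3) becomes
$$\lambda\rho=K*V'(\rho),\qquad K=\Lambda+\frac\mu\omega\sin(\omega\Lambda),\qquad k(\xi)=s(\xi)+\frac{4\mu\sin^2(\xi/2)}{\xi^2-\omega^2}, \tag{4}$$
where $k$ is the symbol of $K$. We allow $\mu=0$ in (4), which gives the FPUT equation. We have
$$\int K=1,\qquad \|K-\Lambda\|_\infty\le\frac{\mu}{2\pi n},\qquad \|K-\Lambda\|_1\le\frac\mu{\pi n},\qquad \operatorname{Lip}K\le1+\mu .$$
In particular $\max k\le 1+\mu/(\pi n)$. Also $K\ge0$ when $\mu\le\mu_*$.

Suppose $\lambda>a\max k$. Then
$$m=k/(\lambda-ak)$$
is analytic and $O((1+|\xi|)^{-2})$ in a strip about $\mathbb R$. It is therefore the symbol of a kernel $T$ with $|T(x)|\le Ce^{-2b|x|}$ for some $b>0$. Since $\lambda T=K+aK*T$, for bounded $\rho$ equation (4) is equivalent to $\rho=T*N(\rho)$.

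**Lemma 5.** *Let $\lambda>a\max k$. A nonzero continuous solution of (4) that vanishes at infinity decays exponentially. If $\mu>0$, it is the first component of a solitary wave.*

*Proof.* Let $w=\min(e^{b|x|},M)$, so that $w(x)\le e^{b|x-y|}w(y)$. Since $N(r)=o(r)$ and $\rho$ vanishes at infinity,
$$\|w\rho\|_\infty\le C\|wN(\rho)\|_\infty\le\tfrac12\|w\rho\|_\infty+C',$$
with $C'$ independent of $M$. Let $M\to\infty$, and define $\rho_2$ by (2). The multipliers taking $V'(\rho)$ to $\rho$ and $\rho_2$ are entire and $O((1+|\xi|)^{-2})$ in horizontal strips. This gives the weighted $H^2$ bounds. ∎

## 3. Proof of Theorem 1

We use the linking theorem of Kryszewski and Szulkin [9] in the following form.

> Let $E=E^+\oplus E^-$ be an orthogonal splitting of a separable Hilbert space, and let $I(u)=\frac12\|u^+\|^2-\frac12\|u^-\|^2-\psi(u)$. Suppose $\psi\in C^1$ is nonnegative and weakly sequentially lower semicontinuous, $\psi(0)=0$, and $\psi'$ is weakly sequentially continuous. Suppose $I$ has positive infimum on some sphere about $0$ in $E^+$. Suppose also that, for some $e\in E^+\setminus\{0\}$, $I\le0$ on $E^-+\mathbb R_+e$ outside a bounded set. Then there is a sequence with $I'(u_i)\to0$ and $I(u_i)\to d'$, where $0<d'\le d(e):=\sup_{E^-+\mathbb R_+e}I$.

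### 3.1. A general existence result

Let $\lambda>a\max k$ and $\tau\ge\|T\|_1$. Let $p>2$, $\alpha=\frac12-\frac1p$, $\delta=\alpha/(6\tau)$ and $0<\eta<r_0$. Let $\mathcal A$ be either $(\eta,\infty)$ or $\{|r|>\eta\}$. Consider $f\in C(\mathbb R)$ and $F(r)=\int_0^rf$ such that
$$|f(r)|\le\delta\min(|r|,\eta)\ \text{ off }\mathcal A,\qquad rf(r)\ge pF(r)\ge0\ \text{ on }\mathcal A,\qquad F(r_0)>0. \tag{5}$$

Let $E$ be the space of real $\rho\in L^2$ with $\|\rho\|^2:=2\pi\int|\hat\rho|^2/|m|<\infty$. Then $E$ embeds in $H^1$, and $\|\rho\|_2^2\le\tau\|\rho\|^2$. Let $E^\pm$ consist of the elements with Fourier transform carried by $\{\pm m>0\}$, and let $\rho^\pm$ denote the projections. Put
$$I(\rho)=\tfrac12\|\rho^+\|^2-\tfrac12\|\rho^-\|^2-\int F(\rho),\qquad J(\rho)=\int_{\{\rho\in\mathcal A\}}\rho f(\rho),\qquad H(r)=\tfrac12rf(r)-F(r).$$
Then $I\in C^1(E)$ and $\|I'(\rho)\|=\|\rho-T*f(\rho)\|$.

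Choose $b_0>0$ with $b_0^2\|K\|_1\le1$, and let $\phi(x)=s(b_0x)$. Then $0\le\phi\le1$, and $\hat\phi$ is supported in $[-b_0,b_0]$. On that interval $k\ge1-\frac12\|K\|_1\xi^2\ge\frac12$. Hence $\phi\in E^+$, $\|\phi\|^2\le2\lambda\|\phi\|_2^2$, and $\phi$ is $L^2$-orthogonal to $E^-$.

**Proposition 6.** *Let $e\in E^+$ with $\int\phi e>0$. For $t\ge0$ and $v\in E^-$,*
$$I(te+v)\le t^2\|e\|^2-\tfrac14\|v\|^2-C_1^{-1}\Big(t\int\phi e\Big)^p+C_1, \tag{6}$$
*where $C_1$ depends only on $b_0,p,r_0,F(r_0)$. The equation $\rho=T*f(\rho)$ has a nonzero solution in $E$ with $J(\rho)\le2d(e)/\alpha$. If $H\ge0$ on $\mathbb R$, then also $\int H(\rho)\le d(e)$.*

*Proof. Geometry.* By (5), $F(r)+\delta r^2/2\ge0$. Set $\psi(\rho)=\int(F(\rho)+\delta\rho^2/2)$. Weakly convergent sequences in $E$ are bounded in $L^2\cap L^\infty$ and converge locally uniformly. So $\psi$ is weakly sequentially lower semicontinuous by Fatou's lemma, and $\psi'$ is weakly sequentially continuous.

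We have $I+\psi=\pi\int(m^{-1}+\delta)|\hat\rho|^2$ and $\delta|m|\le\frac1{12}$. Thus $I$ has the required form in the equivalent norm with weight $|m^{-1}+\delta|$. For small $\rho\in E^+$ we have $\|\rho\|_\infty\le\eta$, and then $I(\rho)\ge\frac12(1-\delta\tau)\|\rho\|^2$.

Since $F(r)/r^p$ is nondecreasing for $r>\eta$,
$$F(r)+\delta r^2/2\ge F(r_0)\big((r_+/r_0)^p-1\big)\qquad\text{for all }r.$$
Set $r=\rho(x)$, multiply by $\phi$, integrate and use Jensen's inequality. This gives $\psi(\rho)\ge C_1^{-1}(\int\phi\rho)_+^p-C_1$, and (6) follows. The linking theorem now yields a sequence $\rho=\rho_i$ with $I'(\rho)\to0$ and $I(\rho)\to d'\in(0,d(e)]$.

*Boundedness.* Let $\bar\rho$ be $\rho$ truncated at $\pm\eta$, and let $Q=\int\rho\bar\rho\ge\|\bar\rho\|_2^2$. Testing $\rho=T*f(\rho)+o(1)$ against $\bar\rho$ gives
$$Q\le\tau\delta Q+\tau\eta\int_{\{\rho\in\mathcal A\}}|f(\rho)|+o(\|\rho\|).$$
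Hence $Q\le2\tau J+o(\|\rho\|)$. By (5),
$$I(\rho)-\tfrac12I'(\rho)\rho=\int H(\rho)\ge\alpha J-\tfrac32\delta Q\ge\tfrac\alpha2J-o(\|\rho\|). \tag{7}$$
Testing $I'(\rho)$ against $\rho^+-\rho^-$ and using $E\subset L^\infty$ gives
$$(1-\delta\tau)\|\rho\|\le CJ+o(1). \tag{8}$$
Together, (7) and (8) show that the sequence is bounded and that $\limsup J\le2d(e)/\alpha$.

*The limit.* Since $d'>0$, (8) shows that eventually $J>0$. After translations we may assume $|\rho_i(0)|>\eta$. A weak limit is then a nonzero critical point. The stated bounds follow from Fatou's lemma, since $\mathcal A$ is open. ∎

**Lemma 7.** *Suppose $|K(x)-K(y)|\le\Gamma|x-y|+\gamma$ for all $x,y$. Let $\rho\in H^1$ solve $\rho=T*f(\rho)$ with $J(\rho)\le J_0$. Then*
$$|\rho(x)-\rho(y)|\le B(\Gamma|x-y|+\gamma),\qquad \int_\eta^rF\le B\Gamma J_0\quad\text{for }\eta\le r\le\max\rho-B\gamma .$$
*Here $B$ depends only on $\eta$ and on upper bounds for $a,\lambda^{-1},\delta,J_0,\|T\|_\infty$.*

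*Proof.* The function $f(\rho)$ is the sum of a function bounded by $\delta\eta$ and a function of $L^1$ norm at most $J_0/\eta$. Hence $\|\rho\|_\infty\le\eta+\|T\|_\infty J_0/\eta$, and the integrals of $|a\rho+f(\rho)|$ over intervals of length $2$ are uniformly bounded. The first estimate follows from $\lambda\rho=K*(a\rho+f(\rho))$.

If the maximum is attained at $x_0$, then $\rho(x)\ge\max\rho-B\gamma-B\Gamma|x-x_0|$. The second estimate follows because $F$ is nondecreasing on $(\eta,\infty)$ and $\int_{\{\rho>\eta\}}F(\rho)\le J_0$. ∎

### 3.2. The four cases

Fix $r_0\in(0,R)$ with $W(r_0)>0$. In each case we define $f$ on $(-\infty,r_1]$, where $r_0<r_1<R$, and set
$$f(r)=f(r_1)(r/r_1)^{p-1}\qquad(r>r_1).$$
This preserves (5), since $rf-pF$ is constant beyond $r_1$. We shall always have $F\ge W$ on $[0,r_1]$.

Apply Proposition 6 with $e=\phi$. By (6), we may take $J_0$ and $B$ independent of $r_1$. Choose $r_2\in(r_0,R)$ with $\int_\eta^{r_2}W>B\Gamma J_0$, and then choose $r_1\in(r_2,R)$. Lemma 7 gives
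$$\max\rho\le r_2+B\gamma. \tag{9}$$
By Lemma 5, it remains to check (5) and to show that $\rho$ avoids the region where the force was modified.

**Case (c).** Take $f=N$ on $(-\infty,r_1]$, $\mathcal A=\{|r|>\eta\}$, and $\eta$ small. Use (9) with $\Gamma=1+\mu$ and $\gamma=0$.

**Case (d).** Apply §3.1 with $a$ replaced by $0$, so that $T=K/\lambda$. Take $\tau=(1+\mu/n)/\lambda$, $f=V'$ on $(-\infty,r_1]$, and $\mathcal A=(\eta,\infty)$, where $\eta<r_0$ and $W(\eta)>0$.

Since $W(r)/r^2$ is nondecreasing, $V\le CW$ on $[\eta,R)$. There
$$rV'-2V\ge(p-2)W\ge(p-2)V/C,$$
so the second condition in (5) holds with a smaller exponent $p>2$ depending only on $V$. The first condition holds if $C_V$ is large, because $\delta\ge\alpha C_V/6$ and $|V'(r)|\le C\min(|r|,\eta)$ for $r\le\eta$. Take also $C_V>a$, so that Lemma 5 applies. Conclude as in (c).

**Cases (a) and (b).** Fix $\nu>1$ with $a\nu<\lambda$. For small $\varepsilon$, in both cases $\|K\|_1\le\nu$ and $\|K\|_\infty\le2$. Compare the series $T=\sum_{j\ge1}a^{j-1}\lambda^{-j}K^{*j}$ with the nonnegative series built from $K_+$. This gives, uniformly in $\mu$ and $n$,
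$$\|T\|_1\le\tau:=\frac{\nu}{\lambda-a\nu},\qquad \|T\|_\infty\le2\tau,\qquad \|T_-\|_1\le C\|K_-\|_1 .$$
Take $b_0=\nu^{-1/2}$, $\mathcal A=(\eta,\infty)$ with $\eta$ small, and $f(r)=N(\max(r,-\eta))$ for $r\le r_1$. Then (5) holds.

We may take $\Gamma=6$, with $\gamma=0$ in (a) and $\gamma=\varepsilon$ in (b). The numbers $J_0,B,r_2,r_1$ do not depend on $\mu,n,\varepsilon$. So (9) gives $\rho\le r_1$ for small $\varepsilon$.

Since $f(r)\ge-\delta r_-$, the equation gives
$$\|\rho_-\|_\infty\le\tau\delta\|\rho_-\|_\infty+\|T_-\|_1\max_{[-\eta,r_1]}|N| .$$
Thus $\|\rho_-\|_\infty\le C\|K_-\|_1$. This is zero in (a). In (b) it is at most $C\varepsilon$, which is less than $\eta$ for small $\varepsilon$. Hence $f(\rho)=N(\rho)$. ∎

## 4. Proof of Theorem 2

Suppose the theorem fails. Then there is a sequence of solitary waves, with first components $\rho$, such that
$$\mu\to0,\qquad c\to c_0,\qquad \kappa\le\mu^{-\theta},\qquad \omega\notin2\pi\mathbb N,\qquad \|\rho-\sigma\|_\infty\to0 .$$
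We suppress the index. Constants are uniform along the sequence, and all statements hold sufficiently far along it. Write
$$u=\hat\rho,\quad g=\widehat{N(\rho)},\quad u_0=\hat\sigma,\quad g_0=\widehat{N(\sigma)},\quad m_0=\frac{s}{c_0^2-as},\quad \mathcal N(v)=\sum_{j\ge2}a_jv^{*j}.$$
Then $u_0=m_0g_0$, $\|u_0\|_1=\sigma(0)<R$ and $g_0=\mathcal N(u_0)$. The function $u_0$ is nonnegative, analytic and nonzero, so it is positive almost everywhere. Hence $g_0>0$ everywhere.

### Step 1. Uniform localization

Fix $\beta>0$ with $ae^{2\beta}<c_0^2$. Put
$$m_1=\frac s{\lambda-as},\qquad h=a\xi^2m_1,\qquad P=\xi^2-\omega^2-\mu h,\qquad q=\frac{\mu(\xi^2+h)}P .$$
Since $|s(\xi)|\le e^{|\operatorname{Im}\xi|}$, the functions $(1+|\xi|^2)m_1$, $h$ and $h'$ are uniformly bounded for $|\operatorname{Im}\xi|\le\beta$. Equation (3) reads
$$Pu=m_1\big(P+\mu(\xi^2+h)\big)g. \tag{10}$$

On the lines $|\operatorname{Im}\xi|=\beta$ we have $|\xi^2-\omega^2|\ge\beta^2$, so $m_1(1+q)$ is uniformly bounded there. By Rouché's theorem, $P$ has exactly two zeros in the strip. Since $P$ is even and $P(0)<0$, they are real. Call them $\pm\xi_*$, with $\xi_*>0$.

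If $\cosh(bx)\rho\in H^2$ with $0<b<\beta$, then $\cosh(b'x)N(\rho)\in L^2$ for $b'=\min(2b,\beta)$. The multiplier $m_1(1+q)$ has no nonreal poles in the strip and is $O(|\xi|^{-2})$ at infinity. So (10) and the Paley–Wiener theorem give $\cosh(b'x)\rho\in H^2$. After finitely many steps we reach $b'=\beta$.

Plancherel's theorem on the boundary lines now gives
$$\|e^{\beta|x|}\rho\|_2\le C\|e^{\beta|x|}N(\rho)\|_2\le\tfrac12\|e^{\beta|x|}\rho\|_2+C',$$
because $|N(\rho)|\le C\rho^2$ and $\rho$ is uniformly small outside a fixed interval. Thus $\|e^{\beta|x|}\rho\|_2\le C$. Consequently $u\to u_0$ and $g\to g_0$ in $W^{1,\infty}(\mathbb R)$.

### Step 2. Removing the pole

Setting $\xi=\omega$ in (2) gives $(au+g)(\omega)=0$. Since $au_0+g_0>0$, this forces $\omega\to\infty$. From $\omega^2\le C\mu^{-1-\theta}$ we obtain
$$\mu\omega\le C\omega^{-(1-\theta)/(1+\theta)}. \tag{11}$$
Moreover $\xi_*=\omega+o(1)$. Since $P=\xi^2-\xi_*^2-\mu(h(\xi)-h(\xi_*))$, we have $|P|\ge\frac12|\xi^2-\xi_*^2|$ on $\mathbb R$.

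If $m_1(\xi_*)=0$, then $h(\xi_*)=0$ and $\omega=\xi_*\in2\pi\mathbb N$, which is excluded. So (10) gives
$$g(\pm\xi_*)=0 .$$
We shall contradict this.

Let $Z=\{\xi:||\xi|-\xi_*|\le1\}$. Off $Z$ we have $|q|+|q'|\le C\mu\omega$. Let $\tilde q$ be the continuous function that equals $q$ off $Z$ and is affine on each component of $Z$. Put $\tilde m=m_1(1+\tilde q)$. By (11):

* $\tilde m$ is even and $0\le\tilde m\le C/(1+\xi^2)$;
* $\tilde m\to m_0$ uniformly;
* $\log(\tilde m/s)$ is bounded in $W^{1,\infty}$.

On $Z$ we have $m_1\le C\omega^{-2}$ and $|q-\tilde q|\le C\mu\omega/||\xi|-\xi_*|$. Since $g(\pm\xi_*)=0$,
$$u=\tilde mg+w,\qquad |w|\le C\frac\mu\omega\|g'\|_{L^\infty(Z)}\mathbf 1_Z. \tag{12}$$
In particular $\|w\|_1\to0$ and $u\to u_0$ in $L^1$, so $g=\mathcal N(u)$. Note that (12) holds for any pair $(u,g)$ satisfying the linear relation (10) with $g\in C^1$ and $g(\pm\xi_*)=0$.

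### Step 3. A translate of $\rho$ is even

Let $T_0$ have symbol $m_0$. The operator $\mathcal Kz=T_0*(N'(\sigma)z)$ is compact on $L^2$. We claim that its real odd fixed points are multiples of $\sigma'$.

Let $z$ be such a fixed point. Write $\widehat{N'(\sigma)z}=ig_0\vartheta$, where $\vartheta$ is real, odd and continuous. Then $\hat z=iu_0\vartheta$ and
$$g_0\vartheta=\sum_j ja_j\,u_0^{*(j-1)}*(u_0\vartheta).$$
On the hyperplane $\xi_0+\dots+\xi_j=0$, consider the permutation-invariant measure $d\pi_j=\prod_{i=0}^ju_0(\xi_i)\,d\xi_1\cdots d\xi_j$. Expanding the square gives
$$\sum_j\frac{a_j}{j+1}\int\Big(\sum_{i=0}^j\vartheta(\xi_i)\Big)^2d\pi_j=\int u_0g_0\vartheta^2+\int(u_0\vartheta)(\xi)\,(g_0\vartheta)(-\xi)\,d\xi=0 .$$
Everything converges absolutely, because $u_0\vartheta$ and $g_0\vartheta$ lie in $L^2$ and $\|u_0\|_1<R$.

Choose $j$ with $a_j>0$. By continuity, $\sum_i\vartheta(\xi_i)=0$ on the whole hyperplane. So $\vartheta$ is additive, hence linear. This proves the claim.

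The function $y\mapsto\int\sigma(x+y)\sigma'(x)dx$ has a simple zero at $0$. After translating $\rho$ by $o(1)$, we may therefore assume $\int\rho\sigma'=0$. Let $z(x)=\rho(x)-\rho(-x)$, which is odd and orthogonal to $\sigma'$.

We have $N(\rho(x))-N(\rho(-x))=Y(x)z(x)$, where $Y\to N'(\sigma)$ uniformly and $\|xY\|_2\le C$. Apply (12) to the pair $(\hat z,\widehat{Yz})$, using $\|(\widehat{Yz})'\|_\infty\le C\|z\|_2$. This gives $\|z-\mathcal Kz\|_2\le o(1)\|z\|_2$. By the claim and compactness, $1-\mathcal K$ is bounded below on odd functions orthogonal to $\sigma'$. Hence $z=0$.

From now on $u$ and $g$ are real and even.

### Step 4. A positive comparison problem

Fix $\sigma(0)<A_1<A_2<R$ and put $t=A_1/\sigma(0)>1$. For $L\ge2$ define
$$\chi(\xi)=(1-L^{-1})(1-\xi^2/L^2)_+,\qquad M=(1-\chi)\tilde m,\qquad v_1=\chi\tilde mg .$$
Since $\|M\|_\infty\le C/L$, we can fix $L$ so that
$$A_1+\|M\|_\infty N(A_2)\le A_2,\qquad \|M\|_\infty N'(A_2)\le\tfrac12 .$$
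Constants may now depend on $L$.

Because $g\to g_0>0$, we have $v_1\ge0$ and $\|v_1\|_1\to\|\chi u_0\|_1<\sigma(0)$. Also $\|u\|_1\le A_2$ and
$$u=v_1+M\mathcal N(u)+w .$$
We solve the same equation without $w$. For $l\ge2$ define nonnegative even functions
$$g_l=\sum_{j\ge2}a_j\sum_{\substack{l_1+\dots+l_j=l\\ l_i\ge1}}v_{l_1}*\cdots*v_{l_j},\qquad v_l=Mg_l .$$
The sums $\Sigma_i=\sum_{l\le i}t^l\|v_l\|_1$ satisfy $\Sigma_1\le A_1$ and $\Sigma_{i+1}\le A_1+\|M\|_\infty N(\Sigma_i)$. By induction,
$$\sum_{l\ge1}t^l\|v_l\|_1\le A_2,\qquad \sum_{l\ge2}t^l\|g_l\|_1\le N(A_2). \tag{13}$$
Let $v=\sum_{l\ge1} v_l$ and $G=\sum_{l\ge2} g_l=\mathcal N(v)$, so that $v=v_1+MG$. The map $M\mathcal N$ is $\frac12$-Lipschitz on the ball of radius $A_2$ in $L^1$. Hence $\|u-v\|_1\le2\|w\|_1$.

### Step 5. The structure of $g_l$

For $D\ge1$, call a continuous function $\Phi\ge0$ on $\mathbb R$ a *$D$-bump* if it vanishes off some interval of length $2L$ and equals $\Pi e^{\psi}$ on that interval, where $\Pi$ is a polynomial of degree at most $D$ and $\operatorname{Lip}\psi\le D$. Put
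$$\Omega_\xi(y)=\sin^2(y/2)\,\sin^2((\xi-y)/2).$$
We claim that every $D$-bump satisfies, for every real $\xi$,
$$\|\Phi\|_{W^{1,\infty}}\le CD^{18}\int\Phi\,\Omega_\xi. \tag{14}$$

On a subinterval of length $1/D$, Markov's inequality gives $\sup|\Pi'|\le2D^3\sup|\Pi|$, while $e^\psi$ varies by a factor less than $3$. Hence $\operatorname{Lip}\Phi\le7D^3\|\Phi\|_\infty$. It follows that $\Phi\ge\frac12\|\Phi\|_\infty$ on an interval of length $1/(7D^3)$.

On any interval of length $d\le1$ we have $\int\Omega_\xi\ge d^5/C$, as one sees by deleting the $d/8$-neighborhoods of the zeros of the two sine factors. Therefore $\|\Phi\|_\infty\le CD^{15}\int\Phi\Omega_\xi$, and (14) follows.

Next, there is $D_0\ge1$ such that on every interval of length $2L$ we can write $M=\Pi e^\psi$ with $\deg\Pi\le D_0$ and $\operatorname{Lip}\psi\le D_0$. Indeed, $\log(1-\chi)$ and $\log(\tilde m/s)$ are uniformly Lipschitz, and we put into $\Pi$ the zeros of $s$ within distance $1$ of the interval. Since $\log g$ is uniformly Lipschitz on $[-L,L]$, we may also assume that $v_1$ is a $D_0$-bump.

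**Claim.** *Both $v_l$ and $g_l$ are integrals of $D_l$-bumps against positive measures, where $D_l=D_0(1+\log_2l)$.*

We use induction on $l$. Each convolution product in $g_l$ has a factor $v_{l_i}$ with $l_i\le l/2$. That factor is a positive superposition of $(D_l-D_0)$-bumps. Convolving with the remaining nonnegative factors forms a positive superposition of translates of these bumps. Multiplication by $M$ raises the bump parameter by at most $D_0$. This proves the claim.

By the claim, (13) and (14),
$$\|v_l\|_{W^{1,\infty}}+\|g_l\|_{W^{1,\infty}}\le CD_l^{18}t^{-l}.$$
So $v$, like $u$, is bounded in $W^{1,\infty}$. Write
$$u^{*j}-v^{*j}=(u-v)*\sum_{i=0}^{j-1}u^{*i}*v^{*(j-1-i)} .$$
In each summand, estimate one factor in $W^{1,\infty}$ and the others in $L^1$. Since $\sum ja_jA_2^{j-2}<\infty$, we obtain
$$\|g-G\|_{W^{1,\infty}}\le C\|w\|_1. \tag{15}$$
In particular $G\to g_0$ uniformly.

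### Step 6. A Harnack inequality for $G$

On $[-2L-2,2L+2]$ we now have $v\ge MG\ge s/C$. Fix $j$ with $a_j>0$. Then
$$v^{*(j-1)}(y)\ge C^{-1}\sin^2(y/2)\qquad(|y|\le2L+1).$$
For $j=2$ this is immediate. For $j\ge3$ it holds because the convolution powers of $s\mathbf 1_{[-2L-2,2L+2]}$ of order at least two are continuous and positive on this interval.

Since $G\ge a_j\,v^{*(j-1)}*(MG)$, it follows that
$$G(\xi)\ge\frac{1}{C(1+\xi^2)}\int_{|y-\xi|\le2L+1}G(y)\,\Omega_\xi(y)\,dy. \tag{16}$$
Restricting the integral gives $G(\xi)\ge C^{-1}(1+\xi^2)^{-1}\min_{[\xi-2,\xi-1]}G$. Iterating down to $[0,2]$, where $G\ge1/C$, yields
$$G(\xi_*)\ge e^{-C\omega\log\omega}>0 .$$

A bump whose interval meets $[\xi_*-1,\xi_*+1]$ is supported in $\{|y-\xi_*|\le2L+1\}$. So the claim, (14) and evenness give
$$\|g_l'\|_{L^\infty(Z)}\le CD_l^{18}\int_{|y-\xi_*|\le2L+1}g_l\,\Omega_{\xi_*}.$$
Sum over $l\le\omega^2$ and use (16). The terms with $l>\omega^2$ contribute at most $Ce^{-\omega^2/C}$, which is less than $G(\xi_*)$. Hence
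$$\|G'\|_{L^\infty(Z)}\le C\omega^2(\log\omega)^{18}\,G(\xi_*). \tag{17}$$

### Step 7. The contradiction

By (12), (15) and (17),
$$\|w\|_1\le C\frac\mu\omega\Big(\omega^2(\log\omega)^{18}G(\xi_*)+\|w\|_1\Big).$$
The last term can be absorbed on the left. Since $g(\xi_*)=0$, (15) then gives
$$0<G(\xi_*)\le C\|w\|_1\le C\mu\omega(\log\omega)^{18}\,G(\xi_*).$$
By (11), $\mu\omega(\log\omega)^{18}\to0$. This contradiction proves Theorem 2. ∎

## 5. Proofs of Theorem 3 and Corollary 4

Fix $c^2>a$. The proof of Theorem 1(a), with $\mu=0$, gives a nonnegative FPUT wave. Let $\ell$ be the infimum of $S$ over such waves.

We consider (4) for $0\le\mu\le1$ and all $n$, so that $K,T\ge0$. In §3.1 take $p=3$, $\tau=1/(c^2-a)$, $b_0=1$ and $\mathcal A=(\eta,\infty)$ with $\eta$ small. Let $f=0$ on $(-\infty,0]$ and $f=N$ on $[0,r_1]$, continued as in §3.2.

Then $H\ge0$, $J\le6\int H(\rho)$, and $f(r)/r$ is strictly increasing for $r>0$. All solutions of $\rho=T*f(\rho)$ are nonnegative.

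Lemma 7 provides $r_2<R$ with the following property. For every $r_1\in(r_2,R)$, the $H^1$ solutions with $\int H(\rho)\le\ell+1$ are uniformly Lipschitz and satisfy $\rho\le r_2$. In particular they solve (4). Since $r_1$ is arbitrary, the same bounds hold for all nonnegative waves with $S\le\ell+1$.

Write $E_0$, $\|\cdot\|_0$, $I_0$ and $m_0$ for the objects at $\mu=0$. Proposition 6 gives
$$\ell\le\sup_{t\ge0}I_0(te)\qquad\text{for all nonzero }e\in E_0\text{ with }e\ge0. \tag{18}$$
By monotonicity of $f(r)/r$, any positive critical point of $t\mapsto I_0(te)$ is its global maximum. In particular $\sup_tI_0(t\sigma)=I_0(\sigma)=\ell$ for $\sigma\in\mathcal G$.

### 5.1. Compactness

Let $\mu_i\to0$, allowing $\mu_i=0$. Let $\rho_i\ge0$ be nonzero $H^1$ solutions of (4), each with a maximum at $0$, such that $\limsup S(\rho_i)\le\ell$. We claim that a subsequence converges uniformly to an element of $\mathcal G$.

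We have $\rho_i(0)>\eta$, since otherwise $\|\rho_i\|_\infty\le\tau\delta\|\rho_i\|_\infty$. So a subsequence converges locally uniformly to a nonzero Lipschitz solution $\sigma\ge0$ of the FPUT equation. Fatou's lemma gives $S(\sigma)\le\ell$.

As $H$ is positive and increasing for $r>0$, $\sigma$ vanishes at infinity. By Lemma 5 it is an FPUT wave, so $\sigma\in\mathcal G$ and $S(\rho_i)\to S(\sigma)$. Hence $H(\rho_i)\to H(\sigma)$ in $L^1$. With the uniform Lipschitz bound, this shows that the $\rho_i$ vanish at infinity uniformly in $i$. The claim follows.

Taking $\mu_i=0$ shows that $\mathcal G$ is nonempty and compact.

### 5.2. Ground states are positive definite

We adapt the Fourier rearrangement idea of Lenzmann and Sok [10]. Let $A$ denote convolution with $\mathbf 1_{[-1/2,1/2]}$. For $w\in L^2$,
$$\|Aw\|_0^2=c^2\|w\|_2^2-a\|Aw\|_2^2 .$$

Let $\sigma\in\mathcal G$. Then $\sigma=Aw$ with $w=c^{-2}AV'(\sigma)$, and $\hat w\in L^1\cap L^2$. Define $w^\sharp$ to have Fourier transform $|\hat w|\operatorname{sgn}(\sin(\xi/2)/\xi)$. Then $\sigma^\sharp=Aw^\sharp$ has transform $|\hat\sigma|$.

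The function $e=A|w^\sharp|$ is Lipschitz, and $e\ge|\sigma^\sharp|$. Therefore $\|e\|_0\le\|\sigma\|_0$ and $\max e\ge\max\sigma$. For every $j\ge2$,
$$\int e^{j+1}\ge2\pi|\hat\sigma|^{*(j+1)}(0)\ge2\pi\hat\sigma^{*(j+1)}(0)=\int\sigma^{j+1}. \tag{19}$$

The function $\frac12t^2\|e\|_0^2-\int W(te)$ is positive for small $t>0$ and tends to $-\infty$ as $t\uparrow R/\max e$. When $R<\infty$, this uses the Lipschitz bound and $\int_0^RW=\infty$. So it has a critical point $t_*>0$.

Take $r_1\in(r_2,R)$ with $r_1>t_*\max e$. By (18), (19) and (AM),
$$\ell\le I_0(t_*e)\le I_0(t_*\sigma)\le\ell .$$
Thus equality holds in (19) whenever $a_j>0$. For such $j$, continuity gives $\prod_{i=0}^j\hat\sigma(\xi_i)\ge0$ whenever $\sum\xi_i=0$. Since $\hat\sigma(0)>0$,
$$\hat\sigma(\xi)\,\hat\sigma(y)\,\overline{\hat\sigma(\xi+y)}\ge0\qquad\text{for all }\xi,y .$$

So the argument of $\hat\sigma$ is additive near $0$, hence linear there. A translate of $\sigma$ therefore has a transform that is positive near $0$, and real everywhere by analyticity. The last inequality, with $y$ small, rules out a sign change at any of its isolated zeros.

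This translate is positive definite, so its only maximum is at $0$. It therefore equals $\sigma$.

### 5.3. The criterion

The forward implication in Theorem 3 follows from Theorem 2, §5.2 and compactness of $\mathcal G$.

For the converse, consider any antiresonant sequence with $\mu\to0$. Then $m\to m_0\ge0$ uniformly. Fix $\sigma\in\mathcal G$ and define $e\in E^+$ by $\hat e=m_+\widehat{N(\sigma)}$. Then
$$e\to\sigma\text{ in }L^2,\qquad \|e\|\to\|\sigma\|_0,\qquad \int\phi e\to\int\phi\sigma>0 .$$

By (6), near-maximizers $te+v$ for $d(e)$ have $t$ and $\|v\|$ bounded. Moreover $\|v\|_2^2\le\|m_-\|_\infty\|v\|^2\to0$. So every subsequence has a further subsequence along which $t\to t_0$ and $te+v\to t_0\sigma$ almost everywhere. Since $F\ge0$, Fatou's lemma gives
$$\limsup d(e)\le\sup_{t\ge0}I_0(t\sigma)=\ell .$$

Proposition 6 and Lemma 5 now provide solitary waves with $\limsup S\le\ell$. By §5.1, after translation their distance to $\mathcal G$ tends to $0$. As the sequence was arbitrary, Theorem 3 follows. ∎

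### 5.4. Proof of Corollary 4

By [4, Theorem 1.1], the near-sonic waves $\sigma_c$ are even. Moreover, with $\epsilon^2=24(c/\sqrt a-1)$, the functions $\epsilon^{-2}\sigma_c(\cdot/\epsilon)$ converge in $H^1$, as $\epsilon\to0$, to a positive multiple $\varphi$ of $\operatorname{sech}^2(x/2)$.

Their transforms $u$ are real and bounded in $L^1$. They satisfy $u=m_\epsilon g$, where
$$g=\sum_ja_j\epsilon^{2j-4}u^{*j},\qquad 0\le m_\epsilon(\xi)=\frac{\epsilon^2s(\epsilon\xi)}{c^2-as(\epsilon\xi)}\le\frac C{\xi^2}.$$
The last bound holds because $\xi^2s/(1-s)$ is bounded.

We have $g\to a_2\,\hat\varphi*\hat\varphi>0$ uniformly. So for any fixed $L$ and small $\epsilon$, $u_-$ vanishes on $[-L,L]$. Since $(u^{*j})_-\le j\,|u|^{*(j-1)}*u_-$,
$$\|u_-\|_1\le CL^{-2}\|u_-\|_1,$$
with $C$ independent of $L$. Taking $L$ large gives $u_-=0$, so $\sigma_c$ is positive definite.

In [3], $c$ and $\kappa$ are fixed, $\mu$ is not antiresonant, and the exponentially localized correction is $O(\mu)$. If the ripple vanished, the nanopteron would be a solitary wave within $O(\mu)$ of $\sigma_c$. For small $\mu$ this contradicts Theorem 2 with $\theta=\frac12$. ∎
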